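\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,enumitem}
\setenumerate[1]{label=(\alph*)}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\newtheorem{eg}[theo]{Example}
\numberwithin{equation}{section}

\newcommand\kk{\Bbbk}
\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
\newcommand\one{\mathbf{1}}
\newcommand\cC{\mathcal{C}}
\newcommand\cK{\mathcal{K}}
\newcommand\cM{\mathcal{M}}
\newcommand\cN{\mathcal{N}}
\newcommand\cX{\mathcal{X}}
\newcommand\DS{\mathcal{DS}}
\newcommand\OS{\mathcal{OS}}
\newcommand\up{{\uparrow}}
\newcommand\dn{{\downarrow}}
\newcommand\te{\tilde{e}}
\newcommand\eps{\varepsilon}
\newcommand\tp{\mathsf{T}}
\DeclareMathOperator{\Ob}{Ob}
\DeclareMathOperator{\Kar}{Kar}
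\DeclareMathOperator{\Submod}{Submod}

\begin{document}

\title{Sharp classification theorems for submodules over monoidal categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Salmasian, Savage and Shen showed that the submodules of a module category $\cM$ generated by a twisted cylinder twist correspond to the submodules of $\cM(\one,-)$. They used this to classify the submodules of the disoriented skein category for transcendental $q$ in characteristic zero. We find the exact range of validity of both results. For an arbitrary module category over a rigid monoidal category, we give necessary and sufficient conditions for the correspondence. We then classify the submodules of the disoriented skein category over every commutative ring in which the quantum integers are invertible. In particular, the earlier classification holds over every field when $q$ is not a root of unity, as its authors expected. At a root of unity, either there is no nonzero proper submodule, or every finite partially ordered set embeds in a single fibre of the decategorification map.
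\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Diagrammatic categories for quantum symmetric pairs are usually module categories over a monoidal category $\cC$. The kernel of a functor from such a category to representations is a \emph{submodule}: an ideal of morphisms stable under the action of $\cC$. A classification of submodules therefore determines all possible kernels at once.

Building on \cite{AK02}, Coulembier \cite{Cou18} identified the right tensor ideals of a rigid monoidal category with the submodules of the functor represented by $\one$. Salmasian, Savage and Shen \cite[Th.~3.3]{SSS26} proved an analogue for module categories generated, over a braided category, by a twisted cylinder twist. Their application \cite[Th.~8.9]{SSS26} concerns the disoriented skein category $\DS(q,q^d)$ over a field containing $\Q(q)$: its submodules form a chain, and each is determined by the objects it contains. They expected the same over any field in which $q$ is not a root of unity \cite[Rem.~8.2]{SSS26}, and they left roots of unity aside. In this paper we determine exactly when these two theorems hold.

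Section~\ref{sec:corr} treats an arbitrary object $G$ of an arbitrary module category $\cM$ over a rigid monoidal category. Theorem~\ref{corr} says when the map $\cN \mapsto \cN(G,-)$ is injective, when it is surjective, and when it stays surjective after every extension of scalars. No braiding or twist is involved. The theorem contains both earlier correspondences, and it shows that the only property of a cylinder twist that is needed is the reflection equation.

In Sections~\ref{sec:DS} and~\ref{sec:class} we turn to $\DS = \DS(q,t)$, with loop value $\delta$, over a commutative ring $\kk$. For $c \in \Z$, and for a box $b=(i,j)$ in row $i$ and column $j$, put
\begin{equation} \label{deltac}
  \delta_c = \delta + t^{-1}q^{-c}[c], \qquad \delta(b) = \delta_{2j-i-1},
\end{equation}
where $[c]$ is the Laurent polynomial $(q^c-q^{-c})/(q-q^{-1})$. Suppose that all $[n]$, $n \ge 1$, are invertible, or that all $\delta_c$ are invertible. Theorem~\ref{class} identifies the submodules of $\DS$ with the families of ideals $I_\lambda \subseteq \kk$, indexed by partitions, such that
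\begin{equation} \label{adm}
  \delta(b) I_\mu \subseteq I_\lambda \subseteq I_\mu
  \qquad \text{whenever } \mu = \lambda + b.
\end{equation}
In Section~\ref{sec:obj} we find the objects and generators of these submodules over a field. This confirms the expected extension of \cite[Th.~8.9]{SSS26}.

Section~\ref{sec:roots} shows that the hypothesis is sharp. Let $\kk$ be any field, and call the parameters \emph{singular} if some $\delta_c$ vanishes; equivalently, $(t,\delta) = \pm(q^d,[d])$ for some $d \in \Z$. Then exactly one of the following holds.
\begin{itemize}
  \item The parameters are not singular, and the only submodules are $0$ and $\DS$.
  \item The parameters are singular and no $[n]$ vanishes. The nonzero submodules form an infinite descending chain, and each is generated by an idempotent of an Iwahori--Hecke algebra.
  \item The parameters are singular and some $[n]$ vanishes. Every finite partially ordered set is realized by submodules that all contain the same objects.
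\end{itemize}
In the third case we do not obtain a list of all submodules; see Remark~\ref{open}.

Several earlier results are close to ours. Ideals of module categories are related to two-sided ideals of algebra objects in \cite[\S10]{Str22} and \cite[Th.~5.9]{CSZ25}, and the description of the image in Theorem~\ref{corr}(a) is a version of that principle. For the oriented Brauer category over $K[\delta]$, with $K$ a field of characteristic zero, the analogue of Theorem~\ref{class} is due to Derksen and Makam \cite{DM19}. For $q=1$ over a field of characteristic zero, the chain and its objects were found in \cite{CH17,Cou18}. For the oriented Brauer category in positive characteristic, see \cite{Cou25} for the absence of ideals at nonsingular parameters, and \cite{Cou18,CEO25} for ideals not determined by their objects.

Our main tool is a factorization of the cap through a Jucys--Murphy element. It is a relative of Zinn-Justin's factorization of the classical Gram matrix \cite{ZJ10}. It replaces both the pagodas of \cite{SSS26} and the appeal made there to the classification at $q=1$.

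\section{Submodule correspondence} \label{sec:corr}

The ground ring $\kk$ may be any commutative ring, and categories are small and $\kk$-linear. We fix a strict monoidal category $\cC$ in which every object $X$ has a left dual, with structure maps
\[
  \mathrm{coev}_X \colon \one \to X \otimes X^\vee, \qquad \mathrm{ev}_X \colon X^\vee \otimes X \to \one.
\]
We also fix a strict right $\cC$-module $\cM$ and an object $G$ of $\cM$.

A \emph{submodule} of $\cM$ is a two-sided ideal closed under $- \otimes 1_X$ for all $X \in \Ob(\cC)$. A submodule of $\cM(G,-)$ is a linear subfunctor or, equivalently, a submodule over the path algebra of $\cM$. We study the order-preserving map
\[
  \Psi \colon \Submod_\cC(\cM) \to \Submod \cM(G,-), \qquad \cN \mapsto \cN(G,-).
\]

\begin{defin}
The object $G$ is a \emph{generator} if every identity morphism of $\cM$ is a finite sum of morphisms factoring through objects $G \otimes X$. For $X,X' \in \Ob(\cC)$, a morphism $g \colon G \otimes X \to G \otimes X'$ is \emph{movable} if, for every $Y \in \Ob(\cM)$, there is $g_Y \colon Y \otimes X \to Y \otimes X'$ with
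\[
  (f \otimes 1_{X'})\, g = g_Y (f \otimes 1_X) \qquad \text{for all } f \in \cM(G,Y).
\]
For $f \colon G \to Y$ and $g \colon G \to G \otimes X$, we write $f * g = (f \otimes 1_X)\, g$.
\end{defin}

\begin{theo}[{cf.\ \cite[Th.~3.1.1]{Cou18}, \cite[Th.~3.3]{SSS26}}] \label{corr}
\leavevmode
\begin{enumerate}
  \item The image of $\Psi$ consists of the submodules closed under all the operations $- * g$. The map $\Psi$ is injective if and only if $G$ is a generator, and it is then an isomorphism of partially ordered sets onto its image.
  \item The map $\Psi$ is surjective if and only if every $f * g$ has the form $hf$ for some morphism $h$.
  \item If all morphisms $G \to G \otimes X$ are movable, then $\Psi$ is surjective after every extension of scalars. The converse holds if the $\kk$-modules $\cM(G,Y)$ are finitely generated.
\end{enumerate}
\end{theo}

\begin{proof}
(a) Let $N$ be a submodule of $\cM(G,-)$. The submodule $\langle N \rangle$ of $\cM$ that it generates is spanned by the composites $h(f \otimes 1_X)g$ with $f \in N$. Thus $\Psi\langle N \rangle$ is spanned by the morphisms $h(f*g)$. Since $N$ lies in the image of $\Psi$ exactly when $\Psi\langle N \rangle = N$, this proves the first assertion.

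Let $\cN$ be a submodule and $h \in \cN(G \otimes X,Y)$. Then
\[
  h = (1_Y \otimes \mathrm{ev}_X)(f \otimes 1_X), \qquad
  f = (h \otimes 1_{X^\vee})(1_G \otimes \mathrm{coev}_X) \in \cN(G, Y \otimes X^\vee).
\]
If $G$ is a generator, it follows that $\cN = \langle \Psi(\cN) \rangle$. So $\Psi$ is injective and reflects inclusions. Conversely, $\cM$ and the submodule generated by $1_G$ have the same image under $\Psi$, and they are equal only if $G$ is a generator.

(b) Sufficiency follows from (a). For necessity, apply (a) to the submodule of all morphisms $hf$, with $f$ fixed.

(c) Movability is a linear condition, so it survives extension of scalars, and it implies the condition in (b). Conversely, let $f_1,\dotsc,f_n$ generate $\cM(G,Y)$. Extend scalars to $\kk[x_1,\dotsc,x_n]$ and put $f = \sum_i x_i f_i$. By (b), we have $f*g = hf$ for some $h$. If $h_0$ is the constant term of $h$, then the terms of degree one give $f_i * g = h_0 f_i$ for all $i$. Take $g_Y = h_0$.
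\end{proof}

The converse in (c) is modelled on the fact that a ring $A$ is commutative if every left ideal of $A[x]$ is two-sided \cite{HHKP95}.

\begin{cor} \label{refl}
Suppose that $\Ob(\cM) = \Ob(\cC)$, with the action on objects given by the tensor product. Suppose that $\cM$ is generated as a $\cC$-module by a set $\Gamma$ of morphisms, possibly together with inverses of some of them.
\begin{enumerate}
  \item If the elements of $\Gamma$ are movable for $G = \one$, then $\Psi$ is an isomorphism.
  \item Suppose that $\cC$ has a braiding $B$. For $g \colon X \to X'$ in $\Gamma$, put $g_Y = B_{X',Y}(g \otimes 1_Y)B_{Y,X}$. If the reflection equation
  \begin{equation} \label{RE}
    g_{Z'}(h \otimes 1_X) = (h \otimes 1_{X'})\, g_Z
  \end{equation}
  holds for all $g \colon X \to X'$ and $h \colon Z \to Z'$ in $\Gamma$, then $g_Y$ is natural in $Y \in \cM$, and $\Psi$ is an isomorphism.
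\end{enumerate}
\end{cor}

\begin{proof}
The movable morphisms include those of $\cC$. They are closed under linear combinations, composition and $- \otimes 1_W$. In (a), suppose that $g \colon X \to X'$ is movable and invertible; we must also account for $g^{-1}$. For this we understand the hypothesis of (a) to cover every generator, so any adjoined inverses are counted in $\Gamma$. All morphisms are then movable, and Theorem~\ref{corr} applies.

In (b), the family $g_Y$ is natural for morphisms of $\cC$. Since
\[
  g_{Z \otimes W} = (1_Z \otimes B_{X',W})(g_Z \otimes 1_W)(1_Z \otimes B_{W,X}),
\]
equation \eqref{RE} makes it natural for each $h \otimes 1_W$, and hence for the inverses of these morphisms. So it is natural on $\cM$, and $g$ is movable. If $g$ is invertible, the morphisms $g_Y^{-1}$ show that $g^{-1}$ is movable too. Now apply (a).
\end{proof}

Taking $\cM = \cC$ and $\Gamma = \varnothing$ gives Coulembier's theorem. Taking $\Gamma$ to be the components of a twisted cylinder twist gives \cite[Th.~3.3]{SSS26}. The next example shows that the mere existence of a cylinder twist is not enough.

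\begin{eg}
Let $\cC$ be the symmetric category whose objects form the group $\Z^2$ and whose only morphisms are scalars. Give the free algebra $A = \kk\langle x,y \rangle$ its usual $\Z^2$-grading, and put $\cM(a,b) = A_{b-a}$. The identity morphisms form a cylinder twist, and $\cM(\one,\one) = \kk$. Here $\Psi$ is the inclusion of graded two-sided ideals among graded left ideals, so $Ax$ is not in its image.
\end{eg}

\section{The disoriented skein category} \label{sec:DS}

We keep an arbitrary commutative ring $\kk$. Fix $q,t \in \kk^\times$ and $\delta \in \kk$ with $z\delta = t-t^{-1}$, where $z = q-q^{-1}$.

\subsection{Definition and known results}

The oriented skein category $\OS$ is the linear category of framed oriented tangles, with generating objects $\up,\dn$ and braiding $B$, modulo three relations: $B_{\up,\up} - B_{\up,\up}^{-1} = z$, a positive curl equals $t$, and a loop equals $\delta$. Let $\cup \colon \one \to \dn\up$ and $\cap \colon \dn\up \to \one$ be the cup and cap.

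The disoriented skein category $\DS$ \cite{SSS25}, \cite[\S2.5]{SSS26} is the $\OS$-module generated by an isomorphism $\theta \colon \dn \to \up$. The relations are \eqref{RE} for $g=h=\theta$, and
\[
  B_{\up,\up}\, u = qu, \qquad u^* B_{\up,\up} = qu^*, \qquad
  \text{where } u = (\theta \otimes 1) \circ \cup, \quad u^* = \cap \circ (\theta^{-1} \otimes 1).
\]

Let $\sigma_k$ be the \emph{negative} crossing of strands $k$ and $k+1$ of $\up^n$, so that $\sigma_k^2 = 1 - z\sigma_k$. These elements generate the Iwahori--Hecke algebra $H_n$. For all $n$, write
\[
  U = u \otimes 1 \colon \up^n \to \up^{n+2}, \qquad D = u^* \otimes 1 \colon \up^{n+2} \to \up^n.
\]
We use the following facts. It suffices to know them over the domain $\Z[q^{\pm1},t^{\pm1},\delta]/(z\delta-t+t^{-1})$, from which they pass to $\kk$ by extension of scalars.
\begin{enumerate}[label=(F\arabic*)]
  \item \label{F1} The morphisms between the objects $\up^n$ are spanned by composites of the $\sigma_k$, $U$ and $D$. This is part of the equivalence with the iquantum Brauer category \cite[Th.~4.5]{SSS25}.
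  \item \label{F2} The module $\DS(\up^a,\up^b)$ is free of rank $(a+b-1)!!$ if $a+b$ is even, and zero otherwise. Moreover $\DS(\up^n,\up^n) = H_n \oplus J_n$, where $J_n$ is the ideal spanned by morphisms factoring through $\up^{n-2}$. Both statements come from the basis theorem \cite[Th.~7.1]{SSS25}; see \cite[Lem.~7.3, 7.4]{SSS26}.
\end{enumerate}
We write $\pi$ for the projection onto $H_n$, and put $M_r = \DS(\one,\up^{2r})$.

Corollary~\ref{refl} provides natural isomorphisms $\theta_Y \colon Y \otimes \dn \to Y \otimes \up$. Hence every object is isomorphic to some $\up^n$, and duality gives isomorphisms
\begin{equation} \label{bend}
  \DS(\up^a,Y) \cong \DS(\one, Y \otimes \up^a)
\end{equation}
that are natural in $Y$ and preserve every submodule. By the same corollary and \ref{F1}, submodules of $\DS$ correspond to sequences of $H_{2r}$-submodules $N_r \subseteq M_r$ with
\begin{equation} \label{closed}
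  U N_{r-1} \subseteq N_r, \qquad D N_r \subseteq N_{r-1} \qquad (r \ge 1).
\end{equation}

\begin{lem} \label{rels}
We have
\begin{gather*}
  \sigma_{k+2}U = U\sigma_k, \qquad D\sigma_{k+2} = \sigma_k D, \qquad \sigma_1 U = q^{-1}U, \\
  DU = \delta, \qquad D\sigma_2U = t^{-1}, \qquad \sigma_1\sigma_2U^2 = \sigma_3\sigma_2U^2.
\end{gather*}
\end{lem}

\begin{proof}
The first line follows from the definitions. In $DU$ and $D\sigma_2U$, the factors $\theta^{\pm1}$ cancel, leaving a loop and a negative curl.

For the last relation, put $\Theta = (\theta \otimes 1)B_{\up,\dn}(\theta \otimes 1)$, so that \eqref{RE} reads $B_{\up,\up}\Theta = \Theta B_{\dn,\dn}$. Let
\[
  y = (\Theta \otimes 1_{\up\up}) \circ (1_\dn \otimes \cup \otimes 1_\up) \circ \cup.
\]
A crossing slides around two nested cups, so $\sigma_1y = \sigma_3y$. Naturality of the braiding gives
\[
  (B_{\up,\dn} \otimes 1_\up)(1_\up \otimes \cup) = (1_\dn \otimes B_{\up,\up}^{-1})(\cup \otimes 1_\up),
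\]
and therefore $y = \sigma_2U^2$.
\end{proof}

\subsection{Matchings and the cap}

Let $p$ be a perfect matching of $\{1,\dotsc,2r\}$. Write $p(k)$ for the partner of $k$, and $s_kp$ for the matching obtained by exchanging $k$ and $k+1$. Let $p'$ be obtained by deleting the arc at $1$ and renumbering. Put $C_a = \sigma_{a-1} \dotsm \sigma_3\sigma_2$, with $C_2=1$, and define $w_p \in M_r$ by
\[
  w_\varnothing = 1_\one, \qquad w_p = C_{p(1)} U w_{p'}.
\]
The Hecke module in the next statement is known; see \cite{Wen12,RV13}. We give the proof in order to identify it with $M_r$.

\begin{prop} \label{basis}
The $w_p$ form a basis of $M_r$, and
\begin{equation} \label{action}
  \sigma_k w_p =
  \begin{cases}
    q^{-1} w_p & \text{if } p(k) = k+1, \\
    w_{s_kp} & \text{if } p(k) < p(k+1), \\
    w_{s_kp} - z w_p & \text{otherwise}.
  \end{cases}
\end{equation}
\end{prop}

\begin{proof}
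The third case follows from the second, applied to $s_kp$. We prove the first two by induction on $r$. Let $a = p(1)$. For $k \ge 2$, they follow from
\[
  \sigma_kC_aU =
  \begin{cases}
    C_aU\sigma_{k-1} & \text{if } 2 \le k \le a-2, \\
    C_{a+1}U & \text{if } k=a, \\
    C_aU\sigma_{k-2} & \text{if } k>a,
  \end{cases}
\]
since $k=a-1$ belongs to the third case.

For $k=1$, the first case is in Lemma~\ref{rels}. In the second, $3 \le a < b = p(2)$ and $w_p = C_a(\sigma_{b-1} \dotsm \sigma_4)U^2w_{p''}$. The last relation of Lemma~\ref{rels} gives
\[
  \sigma_1w_p = (\sigma_{a-1} \dotsm \sigma_3)\, C_bU^2w_{p''} = C_bUC_{a-1}Uw_{p''} = w_{s_1p}.
\]

Lemma~\ref{rels} also gives
\begin{equation} \label{DCU}
  DC_2U = \delta, \qquad DC_aU = t^{-1}\sigma_{a-3} \dotsm \sigma_1 \quad (a \ge 3).
\end{equation}
Thus the span of all the $w_p$ is stable under the $\sigma_k$, $U$ and $D$. By \ref{F1}, the $w_p$ span $M_r$. There are $(2r-1)!!$ of them, so they are a basis by \ref{F2}.
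\end{proof}

Give $M_r$ the bilinear form for which the $w_p$ are orthonormal, and write $\tp$ for the transpose. By \eqref{action}, we have $\sigma_k^\tp = \sigma_k$. For $r \ge 1$, let $H'' \subseteq H' \subseteq H_{2r}$ be the Hecke algebras of the last $2r-2$ and the last $2r-1$ strands. Define
\[
  P = U^\tp \colon M_r \to M_{r-1}, \qquad
  L = \sum_{a=3}^{2r} \sigma_{a-1} \dotsm \sigma_3\sigma_2\sigma_3 \dotsm \sigma_{a-1}, \qquad
  x = \delta + t^{-1}L \in H'.
\]
The maps $U$ and $P$ are linear over $H'' \cong H_{2r-2}$.

\begin{prop} \label{cap}
The map $U$ induces an isomorphism of $H'$-modules $H' \otimes_{H''} M_{r-1} \cong M_r$. On $M_r$ we have
\begin{equation} \label{key}
  \sum_{a=2}^{2r} C_aUPC_a^\tp = 1 \qquad \text{and} \qquad D = Px.
\end{equation}
\end{prop}

\begin{proof}
The $C_a$ are a basis of $H'$ as a right $H''$-module. The map $C_aU$ takes the basis of $M_{r-1}$ bijectively to the set of $w_p$ with $p(1)=a$. This proves the first assertion and the first identity. That identity and \eqref{DCU} give
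\[
  D^\tp = \sum_{a=2}^{2r} C_aU(DC_aU)^\tp
  = \delta U + t^{-1}\sum_{a=3}^{2r} C_aU\sigma_1 \dotsm \sigma_{a-3} = xU.
\]
Since $x^\tp = x$, transposing completes the proof.
\end{proof}

We recall some standard facts on Hecke algebras \cite[Ch.~3]{Mat99}. Suppose that all $[n]$ are invertible. Young's seminormal form then shows that $H_n$ is a product of matrix algebras, one for each Specht module $S^\lambda$, with the usual branching and Littlewood--Richardson rules. Our convention is that $\sigma_k$ acts on $S^{(n)}$ by $q^{-1}$.

The element $1-zL = \sigma_2 \dotsm \sigma_{2r-1}\sigma_{2r-1} \dotsm \sigma_2$ is the inverse of the Jucys--Murphy element of the pair $H'' \subseteq H'$. Hence $L$ commutes with $H''$. On the $H''$-summand of a Specht module of $H'$ obtained by removing a box of content $c$, it acts by $q^{-c}[c]$. So $x$ acts there by $\delta_c$.

The identity $\prod_{|c|<2r}(L-q^{-c}[c])=0$ holds over $\Q(q)$, hence over $\Z[q^{\pm1}]$. Therefore, over every ring,
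\begin{equation} \label{minpoly}
  \prod_{|c|<2r} (x-\delta_c) = 0.
\end{equation}

\section{Classification of submodules} \label{sec:class}

The ring $\kk$ is still arbitrary. When all $[n]$ are invertible and $\lambda \vdash r$, let $M_\lambda \subseteq M_r$ be the isotypic component of type $2\lambda = (2\lambda_1,2\lambda_2,\dotsc)$.

\begin{theo}[{cf.\ \cite[Th.~8.9]{SSS26}}] \label{class}
\leavevmode
\begin{enumerate}
  \item Suppose that $[n]$ is invertible for all $n \ge 1$. Then the formula
  \[
    \cN(\one,\up^{2r}) = \bigoplus_{\lambda \vdash r} I_\lambda M_\lambda
  \]
  defines an isomorphism of partially ordered sets between the submodules $\cN$ of $\DS$ and the families of ideals $(I_\lambda)$ satisfying \eqref{adm}.
  \item Suppose that $\delta_c$ is invertible for all $c \in \Z$. Then $I \mapsto I \cdot \DS$ is an isomorphism from the ideals of $\kk$ to the submodules of $\DS$.
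\end{enumerate}
\end{theo}

In case (b) the families satisfying \eqref{adm} are the constant ones, so both parts have the form given in the introduction. The proof of (a) rests on the following computation.

\begin{lem} \label{pieri}
Suppose that all $[n]$ are invertible.
\begin{enumerate}
  \item We have $M_r = \bigoplus_{\lambda \vdash r} M_\lambda$. Every $H_{2r}$-submodule of $M_r$ is uniquely of the form $\bigoplus_\lambda I_\lambda M_\lambda$, for ideals $I_\lambda$ of $\kk$.
  \item For $\lambda \vdash r-1$ and $\mu \vdash r$,
  \[
    H_{2r}UM_\lambda = \bigoplus_{b \text{ addable}} M_{\lambda+b}, \qquad
    DM_\mu = \bigoplus_{b \text{ removable}} \delta(b) M_{\mu-b}.
  \]
\end{enumerate}
\end{lem}

\begin{proof}
(a) By \eqref{action}, the Hecke module $M_r$ comes by extension of scalars from the domain $\mathbb{A}$ obtained from $\Z[q^{\pm1}]$ by inverting all $[n]$. Over $\mathbb{A}$, the multiplicity space of each Specht module is projective of constant rank. We compute these ranks using $\mathbb{A} \to \Q$, $q \mapsto 1$. There $M_r$ becomes the permutation module on perfect matchings, which is $\bigoplus_{\lambda \vdash r} S^{2\lambda}$ \cite[Ch.~VII, \S2]{Mac95}.

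So the multiplicity space of $S^{2\lambda}$ is an invertible module, and all the others vanish. The submodules of an invertible module correspond to ideals, which gives (a).

(b) A partition $\kappa$ of $2r-1$ with exactly one odd part satisfies $2\lambda \subset \kappa \subset 2\mu$ for a unique pair $\lambda \vdash r-1$, $\mu = \lambda+b$. If $b=(i,j)$, then $\kappa/2\lambda$ is the box $(i,2j-1)$, of content $2j-i-1$. Let $M_{\lambda,\mu} \subseteq M_r$ be the $H'$-isotypic component of type $\kappa$. By Proposition~\ref{cap} and the branching rule,
\[
  H'UM_\lambda = \bigoplus_\mu M_{\lambda,\mu}, \qquad M_\mu = \bigoplus_\lambda M_{\lambda,\mu}.
\]
Each $M_{\lambda,\mu}$ is the image in $M_\mu$ of a nonempty sum of diagonal matrix units, so it generates $M_\mu$ over $H_{2r}$. This proves the first formula.

Since $M_{\lambda,\mu} \subseteq \bigoplus_a C_aUM_\lambda$, its image under $P$ is a Hecke submodule of $M_\lambda$, say $IM_\lambda$. The first identity in \eqref{key} gives $M_{\lambda,\mu} \subseteq IM_r$. As $M_{\lambda,\mu}$ is a direct summand of $M_r$ of positive constant rank, we get $I = \kk$.

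Finally, $P$ kills every $H''$-isotypic component of $M_{\lambda,\mu}$ except that of type $2\lambda$, on which $x$ acts by $\delta(b)$. Hence $DM_{\lambda,\mu} = PxM_{\lambda,\mu} = \delta(b)M_\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{class}]
(a) Write $N_r = \bigoplus_\lambda I_\lambda M_\lambda$. By Lemma~\ref{pieri}, the two conditions in \eqref{closed} become $I_\lambda \subseteq I_{\lambda+b}$ and $\delta(b)I_{\lambda+b} \subseteq I_\lambda$.

(b) By \eqref{minpoly}, the element $x$ is invertible in $H'$. If $(N_r)$ satisfies \eqref{closed}, then
\[
  PN_r = PxN_r = DN_r \subseteq N_{r-1}.
\]
The first identity in \eqref{key} now gives $N_r = \sum_a C_aUN_{r-1}$. By induction, $N_r = IM_r$ for the ideal $I = N_0$.
\end{proof}

We call a box $b$ \emph{singular} if $\delta(b)$ is not invertible. We will use the identity
\begin{equation} \label{diff}
  \delta_c - \delta_{c'} = t^{-1}q^{-c-c'}[c-c'].
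\end{equation}

\begin{cor} \label{chain}
Suppose that $\kk$ is local, that all $[n]$ are invertible, and that $\delta_{-d}$ is not invertible.
\begin{enumerate}
  \item The singular boxes are the $(m+1,n+1)$ with $m,n \ge 0$ and $m-2n=d$. List them as $b_1,b_2,\dotsc$ in increasing order of $m$.
  \item The submodules of $\DS$ correspond to the chains of ideals $I_0 \subseteq I_1 \subseteq \dotsb$ with $\delta_{-d}I_{l+1} \subseteq I_l$ for all $l$.
  \item If $\kk$ is a field, then the nonzero submodules are $\DS \supsetneq \cN_{b_1} \supsetneq \cN_{b_2} \supsetneq \dotsb$, where
  \[
    \cN_b(\one,\up^{2r}) = \bigoplus_{\lambda \vdash r,\ b \in \lambda} M_\lambda.
  \]
\end{enumerate}
\end{cor}

\begin{proof}
Part (a) follows from \eqref{diff}. Suppose that $\lambda$ contains exactly $l$ singular boxes. Then it is obtained by adding nonsingular boxes to the rectangle with corner $b_l$, or to $\varnothing$ if $l=0$. By \eqref{adm}, the ideal $I_\lambda$ depends only on $l$, and the remaining conditions are those in (b). Part (c) is a special case.
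\end{proof}

\section{Objects and kernels} \label{sec:obj}

In this section $\kk$ is a field, of any characteristic, in which no $[n]$ vanishes. We fix a singular box $b=(i,j)$. Let $\rho = (j^i)$ and $\nu = 2\rho$.

For $\mu \vdash n$, choose a primitive idempotent $\te_\mu \in H_n$ of type $\mu$. Decompose it into primitive idempotents of $\DS(\up^n,\up^n)$, and let $e_\mu$ be the summand with $\pi(e_\mu) = \te_\mu$. The images $R(\mu)$ of the $e_\mu$ are the indecomposable objects of the additive Karoubi envelope $\Kar(\DS)$ \cite[Th.~7.7]{SSS26}. Submodules of $\DS$ extend uniquely to $\Kar(\DS)$ \cite[Prop.~4.1]{SSS26}.

A primitive idempotent of a finite-dimensional algebra lies in an ideal exactly when that ideal acts nontrivially on the corresponding simple module. Thus, for any submodule $\cN$,
\begin{equation} \label{test}
  e_\mu \in \cN \iff \pi\big(\cN(\up^n,\up^n)\big) S^\mu \ne 0.
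\end{equation}

\begin{theo} \label{objects}
\leavevmode
\begin{enumerate}
  \item We have $e_\mu \in \cN_b$ if and only if $\mu_k + \mu_{i+1-k} \ge 2j$ for all $1 \le k \le i$.
  \item Let $\kappa = ((2j-1)^i)$. Each of $e_\rho$, $e_\nu$ and $\te_\kappa$ generates $\cN_b$.
  \item Suppose that $\cK$ is a submodule such that $\te_\mu \in \cK$ if and only if $\mu_i \ge 2j-1$. Then $\cK = \cN_b$.
\end{enumerate}
\end{theo}

Two lemmas precede the proof. We write $c^\lambda_{\mu,\mu'}$ for the Littlewood--Richardson coefficients.

\begin{lem} \label{LR}
Let $X$ be the image of $\te_\mu$. Then
\[
  \dim \Kar(\DS)(X,X) = \sum_\lambda c^{2\lambda}_{\mu,\mu}, \qquad
  \dim \cN_b(X,X) = \sum_{\lambda \ni b} c^{2\lambda}_{\mu,\mu}.
\]
\end{lem}

\begin{proof}
As in \cite[Lem.~8.3]{SSS26}, we have $X^\vee \cong X$ in $\Kar(\DS)$. Indeed, the cylinder twist of \cite[\S2.5]{SSS26} is an isomorphism $\dn^n \to \up^n$ intertwining the crossings. It carries $\te_\mu^\vee$ to the image of $\te_\mu$ under the anti-automorphism $\sigma_k \mapsto \sigma_{n-k}$, which preserves every block of $H_n$.

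Hence $X \otimes X^\vee \cong X^\vee \otimes X \cong X \otimes X$. By duality, $\cN(X,X) \cong (\te_\mu \otimes \te_\mu)\,\cN(\one,\up^{2n})$ for every submodule $\cN$, and the formulas follow.
\end{proof}

For a box $a$ of $\nu$, let $a^c$ be its image under the half-turn of the rectangle $\nu$. For a partition $\gamma \subseteq \nu$, put $\gamma^c = \{a^c : a \in \nu \setminus \gamma\}$. The restriction of $S^\nu$ to $H_l \otimes H_{|\nu|-l}$ is the sum of the $S^\gamma \otimes S^{\gamma^c}$ over the $\gamma \subseteq \nu$ of size $l$.

\begin{lem} \label{selfdual}
If $\gamma = \gamma^c$, then $e_\gamma \in \cN_b$.
\end{lem}

\begin{proof}
Let $n = ij = |\gamma|$, and let $H_n$ act on the first $n$ strands. The isomorphism $\DS(\up^n,\up^n) \cong M_n$ of \eqref{bend} is $H_n$-linear. It takes $\mathfrak{a} = \cN_b(\up^n,\up^n)$ onto $M_\rho \cong S^\nu$.

We first locate $J_n$, assuming $n \ge 2$ since $J_1 = 0$. By \eqref{action}, the subspace $H_nUM_{r-1} \subseteq M_r$ is spanned by the $w_p$ for which $p$ has an arc inside $\{1,\dotsc,n\}$. For $r=n-1$ this is all of $M_r$. By \eqref{bend}, every morphism $\up^{n-2} \to \up^n$ therefore lies in $H_nU\DS(\up^{n-2},\up^{n-2})$. So $J_n$ is carried into $H_nUM_{n-1}$.

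Let $w \in M_n$ be the basis vector of the matching $k \mapsto 2n+1-k$. It is orthogonal to the image of $J_n$. Let $y$ be its component in $M_\rho$. Since $w$ generates $M_n$ over $H_{2n}$, we have $y \ne 0$. By \eqref{action},
\begin{equation} \label{rainbow}
  \sigma_ky = \sigma_{2n-k}y \quad (1 \le k<n), \qquad \sigma_ny = q^{-1}y.
\end{equation}

For a partition $\alpha$, let $\eps_\alpha$ be the central idempotent of type $\alpha$ in the Hecke algebra of the first $|\alpha|$ strands. These idempotents are self-adjoint. In particular the $M_\lambda$ are mutually orthogonal, and the form on $M_\rho$ is nondegenerate. If $\eps_\gamma y \ne 0$, then $w$ is not orthogonal to $\eps_\gamma M_\rho$. So $\eps_\gamma\mathfrak{a} \not\subseteq J_n$, and \eqref{test} gives $e_\gamma \in \cN_b$. It thus suffices to show that $\gamma$ lies in the nonempty set
\[
  \Sigma = \{\alpha \vdash n : \eps_\alpha y \ne 0\}.
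\]

The first relation in \eqref{rainbow} transfers the action of $H_n$ on $y$ to the last $n$ strands, by an anti-isomorphism preserving the types of blocks. The two actions commute, so the annihilator of $y$ in $H_n$ is a two-sided ideal. The restriction rule for $S^\nu$ also gives
\[
  \eps_\beta y = \eps_{\beta^c}y \qquad \text{for } \beta \subseteq \nu,\ |\beta| \le n.
\]
In particular, every $\alpha \in \Sigma$ satisfies $\alpha = \alpha^c$.

Suppose that $\alpha \in \Sigma$ and $\alpha \ne \gamma$. Choose a removable box $a$ of $\alpha$ that is not in $\gamma$. Then $a^c \in \gamma \setminus \alpha$, so $a$ and $a^c$ lie in different rows and different columns. Put $\beta = \alpha-a$, so that $\beta^c = \beta+a+a^c$. The partitions strictly between $\beta$ and $\beta^c$ are $\alpha$ and $\alpha' = \beta+a^c$.

The vector $y' = \eps_\beta y = \eps_{\beta^c}y$ is nonzero, because the annihilator of $y$ meets the block $\alpha$ trivially. It is an eigenvector of $\sigma_n$, by \eqref{rainbow}. In the seminormal form, $\sigma_n$ acts on $\eps_\beta\eps_{\beta^c}M_\rho$ by $2 \times 2$ matrices indexed by $\alpha,\alpha'$. The product of the two off-diagonal entries is $[l-1][l+1]/[l]^2$, where $l \ge 2$ is the distance between the contents of $a$ and $a^c$. This is nonzero, so $\eps_{\alpha'}y' \ne 0$ and $\alpha' \in \Sigma$.

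The partition $\alpha'$ shares one more box with $\gamma$ than $\alpha$ does. Repeating the step gives $\gamma \in \Sigma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{objects}]
(a) If $e_\mu \in \cN_b$, then Lemma~\ref{LR} gives $\lambda \ni b$ with $c^{2\lambda}_{\mu,\mu} \ne 0$. Weyl's inequalities for Littlewood--Richardson coefficients give $2j \le 2\lambda_i \le \mu_k+\mu_{i+1-k}$.

Conversely, assume the inequalities. For $k \le i/2$, put $\gamma_k = \min(\mu_k,2j)$ and $\gamma_{i+1-k} = 2j-\gamma_k$. If $i$ is odd, put $\gamma_{(i+1)/2} = j$. Then $\gamma = \gamma^c \subseteq \mu$, and $e_\gamma \in \cN_b$ by Lemma~\ref{selfdual}. Since $\pi(f \otimes 1_\up) = \pi(f) \otimes 1_\up$, the branching rule and \eqref{test} give $e_\mu \in \cN_b$.

(b) By (a), we have $e_\rho,e_\nu \in \cN_b$. If $c^{2\lambda}_{\kappa,\kappa} \ne 0$, then $2\lambda_i \ge 2j-1$, so $b \in \lambda$. Hence $\te_\kappa \in \cN_b$ by Lemma~\ref{LR}. The next submodule in the chain is $\cN_{(i+2,j+1)}$. By (a), it contains none of $e_\rho,e_\nu,e_\kappa$, and so it does not contain $\te_\kappa$.

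(c) By (b), the submodule $\cK$ contains $\cN_b$. It contains neither $1_\one = \te_\varnothing$ nor the Hecke idempotent generating an earlier member of the chain, since the corresponding partitions have fewer than $i$ rows.
\end{proof}

\begin{rem}
This gives all parts of \cite[Th.~8.9]{SSS26} over $\kk$. Write $b = (m+1,n+1)$.

The condition on $\mu$ in part (a) of that theorem also says that $\mu$ contains some $\gamma = \gamma^c$. The layer $\cN_b(\one,-)/\cN_{(i+2,j+1)}(\one,-)$ is a simple functor that is one-dimensional on $R(\nu)$. It therefore vanishes on all other indecomposable objects, which gives part (c).

For part (b), recall that $\te_\mu$ kills the tensor power of the natural $U_q(\mathfrak{gl}(m|2n))$-module exactly when $\mu_{m+1} > 2n$. This is \cite[Th.~5.1]{Mit06} for generic $q$, and the rank of an idempotent defined over $\mathbb{A}$ does not change under specialization. By Theorem~\ref{objects}(c), any morphism of $\OS$-modules out of $\DS$ that extends this representation has kernel $\cN_b$. This applies to the functor $\mathbf{R}_{\DS}^{m,2n}$ of \cite{SSS26} over any field of definition. We do not address the fullness of that functor.
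\end{rem}

\section{Roots of unity} \label{sec:roots}

Now let $\kk$ be an arbitrary field. Let $\ell$ be the least positive integer with $[\ell]=0$, with $\ell=\infty$ if there is none. The \emph{decategorification map} sends a submodule $\cN$ to the class $\Ob(\cN)$ of objects of $\Kar(\DS)$ whose identity lies in $\cN$.

\begin{theo} \label{wild}
Suppose that $\ell<\infty$ and that some $\delta_c$ vanishes. For every $k$, some fibre of $\Ob$ contains a copy of the set of subsets of $\{1,\dotsc,k\}$, ordered by inclusion. Consequently every finite partially ordered set embeds in a fibre of $\Ob$.
\end{theo}

We first construct submodules by specialization. Let $f^\lambda = \dim S^\lambda$.

\begin{lem} \label{special}
Suppose that $\ell<\infty$. For every singular box $b=(i,j)$ there is a submodule $\cN_b$ such that
\begin{enumerate}
  \item $\dim \cN_b(\one,\up^{2r}) = \sum_{\lambda \vdash r,\ b \in \lambda} f^{2\lambda}$ for all $r$;
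  \item the ideal $\pi(\cN_b(\up^n,\up^n))$ of $H_n$ is nilpotent whenever $2\ell n < j^2$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $d = i+1-2j$. The equations $\delta_{-d}=0$ and $z\delta = t-t^{-1}$ give $(t,\delta) = \pm(q^d,[d])$. Let $\mathcal{O}$ be the localization of $\kk[v]$ at the prime $(v-q)$. Lift the parameters to $\mathcal{O}$ by the same formulas, with $v$ in place of $q$.

Over the fraction field $\kk(v)$, no quantum integer vanishes and $b$ is singular. Corollary~\ref{chain} therefore gives a submodule attached to $b$. Let $\widetilde{\cN}$ be its intersection with the category over $\mathcal{O}$. Since $\mathcal{O}$ is a discrete valuation ring, $\widetilde{\cN}$ is a direct summand of each morphism space. Its reduction modulo $v-q$ is a submodule $\cN_b$ satisfying (a).

Every simple $H_n$-module is a composition factor of some $S^\mu$ with $\mu_k-\mu_{k+1}<\ell$ for all $k$ \cite[Th.~3.43]{Mat99}. For such $\mu$,
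\[
  n \ge \sum_{k \ge 0} \max(\mu_1-k\ell,0) \ge \frac{\mu_1^2}{2\ell}.
\]
So $\mu_1<j$ if $2\ell n<j^2$. By Theorem~\ref{objects}(a) and \eqref{test}, the ideal $\pi(\widetilde{\cN}(\up^n,\up^n))$ then kills $S^\mu$ over $\kk(v)$, and hence over $\mathcal{O}$. Its reduction kills every simple $H_n$-module, which proves (b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{wild}]
We use rectangles of almost equal area and different heights. Fix a singular box $(i_0,j_0)$. By \eqref{diff}, every box congruent to it modulo $\ell$ is singular. Put $i_s = i_0+s\ell$ for $1 \le s \le k$, and let $r_0$ be a large integer. Choose successively the least $j_s \equiv j_0 \pmod \ell$ with $r_s := i_sj_s > r_{s-1}$. Then $r_1 < \dotsb < r_k$, and $r_k-r_0$ is bounded independently of $r_0$. Put
\[
  b_s = (i_s,j_s), \qquad V_s = \cN_{b_s}(\one,\up^{2r_s}).
\]

By Lemma~\ref{special}(a), the hook length formula and Stirling's formula,
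\[
  \dim V_s = (2r_s)! \prod_{l=0}^{i_s-1} \frac{l!}{(2j_s+l)!}, \qquad
  \log \dim V_s = 2r_0 \log i_s + O(\log r_0).
\]
For $s'>s$, we have $\cN_{b_{s'}}(\one,\up^{2r_s}) = 0$. For $s'<s$, the branching rule gives
\[
  \dim \cN_{b_{s'}}(\one,\up^{2r_s}) \le (2r_s)^{2(r_s-r_{s'})} \dim V_{s'}.
\]
Since $i_{s'}<i_s$, we can take $r_0$ so large that, for all $s$,
\begin{equation} \label{big}
  \dim V_s > \sum_{s' \ne s} \dim \cN_{b_{s'}}(\one,\up^{2r_s})
  \qquad \text{and} \qquad 4\ell r_s < j_s^2.
\end{equation}

Let $\cX_s \subseteq \cN_{b_s}$ be the submodule generated by $V_s$, and let $\cX = \sum_s \cX_s$. Let $\cX^2$ be the submodule spanned by composites of two morphisms of $\cX$. For $S \subseteq \{1,\dotsc,k\}$, define
\[
  \cK_S = \cX^2 + \sum_{s \in S} \cX_s.
\]
An identity morphism in $\cX$ is its own square, so it lies in $\cX^2$. Hence $\Ob(\cK_S) = \Ob(\cX)$ for every $S$.

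It remains to show that $\cX_s \not\subseteq \cK_S$ when $s \notin S$. Suppose otherwise, and put
\[
  n = 2r_s, \qquad \mathfrak{a} = \cX_s(\up^n,\up^n), \qquad W = \sum_{s' \ne s} \cX_{s'}(\one,\up^n).
\]
By Corollary~\ref{refl}, we have $\cX_s(\one,Y) = \DS(\up^n,Y)V_s$ for all $Y$. So $\cX_s^2(\one,\up^n) = \mathfrak{a}V_s$. Since $\cK_S \subseteq \cX_s^2 + \sum_{s' \ne s}\cX_{s'}$, we obtain $V_s \subseteq \mathfrak{a}V_s + W$. Iterating gives $V_s \subseteq \mathfrak{a}^lV_s + W$ for all $l$.

The ideal $J_n$ kills $V_s$, because $\cN_{b_s}(\one,\up^{n-2})=0$. By Lemma~\ref{special}(b) and \eqref{big}, the ideal $\mathfrak{a}$ therefore acts nilpotently on $V_s$. Thus $V_s \subseteq W$, contradicting \eqref{big}.

For the last assertion, embed a finite partially ordered set in its power set by sending each element to the set of elements less than or equal to it.
\end{proof}

\begin{cor}
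Over any field, and for any parameters, the following are equivalent.
\begin{enumerate}
  \item The submodules of $\DS$ are totally ordered by inclusion.
  \item The decategorification map is injective.
  \item Either $\ell = \infty$, or $\delta_c \ne 0$ for all $c \in \Z$.
\end{enumerate}
\end{cor}

\begin{proof}
If (c) holds, then Theorem~\ref{class}(b), Corollary~\ref{chain} and Theorem~\ref{objects}(b) show that the submodules form a chain and are generated by idempotents. This gives (a) and (b). If (c) fails, then so do (a) and (b), by Theorem~\ref{wild}.
\end{proof}

\begin{rem} \label{open}
In the setting of Theorem~\ref{wild}, we have the description \eqref{closed} of the submodules, but no explicit list. For a singular box $b=(i,j)$, the space $\cN_b(\one,\up^{2ij})$ is the reduction of a lattice in the Specht module of shape $((2j)^i)$, and $J_{2ij}$ kills it. Distinct Hecke submodules of this space therefore generate distinct submodules of $\DS$. An explicit list would have to include the submodule lattices of all these reductions.
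\end{rem}

\end{document}
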